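\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Hei}{\mathbb{H}}
\newcommand{\SUtwo}{\operatorname{SU}(2)}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hl}{\widehat{\lambda}}
\newcommand{\hp}{\widehat{\varphi}}
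\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Small sub-Riemannian balls]{Small sub-Riemannian balls: spectrum, curvature, and small deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that at every point of every sub-Riemannian manifold the rescaled Dirichlet eigenvalues of the ball of radius $r$ converge to those of the unit ball in the tangent cone. The error is $O(r^{1/s})$, where $s$ is the step at the point. Small deviations and Chung's law for the corresponding diffusion follow. This settles a conjecture of Carfagnini, Gordina and Teplyaev, who proved convergence on $\SUtwo$. On three-dimensional contact manifolds, $\SUtwo$ among them, we also obtain the second term of the eigenvalues and the exact asymptotics of small ball probabilities.
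\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s.intro}

Let $B_r$ be a ball of radius $r$ in $\R^N$ and let $\lambda_n(B_r)$ be its Dirichlet eigenvalues. By scaling, $r^2\lambda_n(B_r)$ does not depend on $r$. For the same reason the exit time $\tau_r$ of the diffusion generated by $\Delta$, started at the center, satisfies
\begin{equation}\label{e.intro1}
\Prob(\tau_r>t)\sim C\, e^{-\lambda_1(B_1)t/r^2}\qquad\text{as } r\to0 .
\end{equation}
On a Riemannian manifold scaling holds only approximately. Karp and Pinsky \cite{KP} showed that the first correction to $\lambda_1(B_r)$ is a multiple of the scalar curvature at the center.

On a sub-Riemannian manifold the role of $\R^N$ is played by the tangent cone, and the comparison is harder. The two structures usually have different horizontal distributions, so neither Dirichlet form controls the other. Moreover, little is known about the boundary of a small ball. It is open in general whether such a ball is the interior of its closure \cite{RR}.

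Carfagnini, Gordina and Teplyaev \cite[Theorem 5.8]{CGT} proved that on $\SUtwo$ one has $r^2\lambda_n(B_r)\to\lambda_n^{\Hei}$ for each $n$, where $\lambda_n^{\Hei}$ are the eigenvalues of the unit ball in the Heisenberg group $\Hei$. They deduced a small deviation principle, and conjectured that such results extend to more general sub-Riemannian diffusions \cite[Theorem 5.9, Conjecture 5.10]{CGT}. Our first aim is to prove the conjecture in a quantitative form. At any point of any sub-Riemannian manifold with a smooth measure we show that
\begin{equation}\label{e.intro2}
\left|\frac{r^2\lambda_n(B_r)}{\hl_n}-1\right|\le C\left(r^{1/s}+r^{2/s}\hl_n\right)\qquad\text{whenever } r^{2/s}\hl_n\le c .
\end{equation}
Here $\hl_n$ are the eigenvalues of the unit ball in the tangent cone, $s$ is the step at the center, and $c,C$ do not depend on $n$ or $r$. The rank may vary, the center may be singular, and abnormal minimizers are allowed.

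Convergence of $r^2\lambda_1(B_r)$ gives only the logarithmic form of \eqref{e.intro1}. For the exact form one needs $\lambda_1(B_r)$ up to $o(1)$, and this is our second aim. On a three-dimensional contact manifold with the Popp volume we prove that for balls centered at $o$
\begin{equation}\label{e.intro3}
\lambda_1(B_r)=\frac{\lambda_1^{\Hei}}{r^2}-\mathsf{a}\,\kappa(o)+o(1),
\qquad
\Prob^o(\tau_r>t)\sim C_{\Hei}\,e^{\mathsf{a}\kappa(o)t}\,e^{-\lambda_1^{\Hei}t/r^2},
\end{equation}
where $\kappa$ is the sub-Riemannian curvature, and $\mathsf{a}$ and $C_{\Hei}$ are universal constants. These formulas are new already on $\SUtwo$.

We mention the other works closest to ours. Eswarathasan and Letrouit \cite[Section 5]{EL} bound $\lambda_1(B_r)$ from above by nilpotent approximation, and they remark without proof that $r^2\lambda_1(B_r)\to\hl_1$ \cite[Remark 5.3]{EL}. On Carnot groups, where scaling is exact, small deviations were proved in \cite{CG1,CG2}, and Chung's law on $\Hei$ in \cite{CG1}. Vernicos \cite{V} proved spectral convergence for large balls in universal covers of graded nilmanifolds. Comparison bounds for $\lambda_1(B_r)$ on Sasakian manifolds are given in \cite{BGKNT}, and Faber--Krahn inequalities for small sets in equiregular manifolds in \cite{FH}. The curvature $\kappa$ is known to appear in the heat kernel \cite{Ba} and in the volume of small balls \cite{BBL}.

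Section~\ref{s.prelim} fixes the setting and constructs a smoothing operator which enlarges supports only slightly and does not increase energy. In Section~\ref{s.spectrum} we use it to move test functions between the manifold and its tangent cone, which proves \eqref{e.intro2}, see Theorem~\ref{t.main}. Section~\ref{s.small} contains the probabilistic consequences, namely Theorem~\ref{t.small} and Corollaries~\ref{c.log} and~\ref{c.chung}.

Section~\ref{s.contact} deals with contact manifolds, and \eqref{e.intro3} is contained in Theorem~\ref{t.contact} and Corollary~\ref{c.exact}. The difficulty there is that the Heisenberg sphere has two singular points, so Hadamard's variational formula cannot be applied directly. We trap the perturbed ball between two images of the Heisenberg ball under contact flows. Two computations are deferred to the appendices. We do not claim that the exponent $1/s$ is optimal. We express $\mathsf{a}$ through the ground state of the Heisenberg ball, but do not determine its numerical value or sign.

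\section{Preliminaries and general estimates}\label{s.prelim}

\subsection{Setting and known results}

\begin{assumption}\label{a.main}
$M$ is a connected smooth manifold of dimension $N$ with a smooth positive measure $\mu$, and $X_1,\dots,X_m$ are smooth vector fields on $M$ satisfying H\"ormander's condition.
\end{assumption}

Every sub-Riemannian structure is generated by such a family \cite[Chapter 3]{ABB}. We denote the Carnot--Carath\'eodory distance by $d$, fix $o\in M$, and put $B_r:=\{d(o,\cdot)<r\}$. The Dirichlet form and the sub-Laplacian are
\[
\Ecal(u):=\sum_{i=1}^m\int (X_iu)^2\,d\mu,\qquad \Lcal:=\sum_{i=1}^m\left(X_i^2+(\dv_\mu X_i)X_i\right).
\]
For an open set $\Ucal$, let $\Lcal_\Ucal$ be the generator of the closure of $(\Ecal,C_c^\infty(\Ucal))$. Let $\xi_t$ be the minimal diffusion generated by $\Lcal$, let $\tau_\Ucal$ be its exit time from $\Ucal$, and put $\tau_r:=\tau_{B_r}$.

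Suppose $\Ucal$ is connected and relatively compact with $\overline{\Ucal}\ne M$, as small balls are. By H\"ormander's subelliptic estimate \cite{H} and Bony's maximum principle \cite{Bo}, the operator $-\Lcal_\Ucal$ has a discrete spectrum $0<\lambda_1(\Ucal)<\lambda_2(\Ucal)\le\cdots$, its eigenfunctions are smooth in $\Ucal$, and the first one is strictly positive. The killed diffusion has a smooth transition density (see e.g.\ \cite{BN}), and
\begin{equation}\label{e.survival}
\Prob^x(\tau_\Ucal>t)=\left(e^{t\Lcal_\Ucal}1\right)(x)\qquad\text{for all } x\in\Ucal .
\end{equation}

For a word $I=(i_1,\dots,i_k)$ of length $|I|=k$ we write $X_I:=X_{i_1}\cdots X_{i_k}$, and $X_{[I]}$ for the corresponding iterated bracket. Let $\|\cdot\|$ be the $L^2$ norm and $\|v\|_{(k)}:=\sum_{|I|\le k}\|X_Iv\|$. We rely on three classical facts, in which constants depend on a compact set $K\subset M$.

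\emph{Maximal hypoellipticity} \cite[Theorem 16]{RS}. For $k\ge0$ and smooth $v$ supported in $K$,
\begin{equation}\label{e.RS}
\|v\|_{(k+2)}\le C_k\left(\|\Lcal v\|_{(k)}+\|v\|\right).
\end{equation}
The first order terms of $\Lcal$ are absorbed here by means of the following inequality, which is an integration by parts:
\begin{equation}\label{e.interp}
\|v\|_{(k+1)}^2\le C_k\|v\|_{(k+2)}\|v\|_{(k)} .
\end{equation}

\emph{Equivalence of distances} \cite{NSW}. Suppose that brackets of length at most $s$ span the tangent space on $K$. If $\gamma:[0,1]\to K$ satisfies $\dot\gamma=\sum_{1\le|I|\le s}a_I(t)X_{[I]}$ with $|a_I|\le\ell^{|I|}$, then
\begin{equation}\label{e.NSW}
d(\gamma(0),\gamma(1))\le C\ell .
\end{equation}

\emph{Finite propagation speed} \cite{Mel,Si}. The function $\cos(t\sqrt{-\Lcal_M})u$ is supported within distance $|t|$ of $\supp u$.

\subsection{Dilations and the tangent cone}

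We refer to \cite{Be} and \cite[Chapter 10]{ABB} for the following facts. Let $s$ be the least integer such that brackets of length at most $s$ span $T_oM$. Fix privileged coordinates at $o$ with weights $w_1\le\dots\le w_N=s$, and let $\delta_rx:=(r^{w_1}x_1,\dots,r^{w_N}x_N)$. The fields $X_i^r:=r(\delta_{1/r})_*X_i$ extend smoothly in $(r,x)$ to $r=0$. The limits $X_i^0$ are homogeneous polynomial fields, and their brackets of length at most $s$ span $\R^N$ everywhere. Together with the Lebesgue measure they define the \emph{tangent cone}, which satisfies Assumption~\ref{a.main} and has relatively compact balls.

\begin{notation}
Multiplying $\mu$ by a constant, we assume $d\mu=\mathsf m(x)dx$ with $\mathsf m(0)=1$. For $r\ge0$ let $d\mu_r:=\mathsf m(\delta_rx)dx$. We denote by $\|\cdot\|_r$, $\Ecal_r$, $\Lcal_r$ and $d_r$ the $L^2$ norm, the form, the sub-Laplacian and the distance associated with $(X_i^r,\mu_r)$. Thus $d_r(x,y)=r^{-1}d(\delta_rx,\delta_ry)$ for $r>0$. Let $\Omega_r(a):=\{d_r(0,\cdot)<a\}$, and let $\Lambda_n^r(a)$ be the Dirichlet eigenvalues of $-\Lcal_r$ in $\Omega_r(a)$. Finally, $\hl_n:=\Lambda_n^0(1)$.
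\end{notation}

By scaling,
\begin{equation}\label{e.scaling}
\Lambda_n^r(1)=r^2\lambda_n(B_r),\qquad \Lambda_n^0(a)=a^{-2}\hl_n .
\end{equation}
From now on $K$ is a closed Euclidean ball containing $\Omega_0(4)$, the number $r_0$ is sufficiently small, and constants do not depend on $r\in[0,r_0]$. On $K$ we have
\begin{equation}\label{e.close}
|X_i^r-X_i^0|\le Cr,\qquad |\mathsf m\circ\delta_r-1|\le Cr,\qquad \partial_j=\sum_{1\le|I|\le s}a^r_{jI}X^r_{[I]},
\end{equation}
where the functions $a^r_{jI}$ and all their derivatives are bounded uniformly in $r$. The last assertion holds because the matrix with columns $X^r_{[I]}$ is smooth and has full rank on $[0,r_0]\times K$, so it has a smooth right inverse.

The next lemma is a form of Bella\"iche's estimate \cite{Be}. We prove the version we need.

\begin{lemma}[Comparison of balls]\label{l.balls}
For $a\le3$ we have $\Omega_r(a)\subset K$ and
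\[
\Omega_r(a)\subset\Omega_0(a+Cr^{1/s}),\qquad \Omega_0(a)\subset\Omega_r(a+Cr^{1/s}).
\]
\end{lemma}

\begin{proof}
Let $x,y\in K$. By \eqref{e.close} the velocity of the segment from $x$ to $y$ is $\sum a_IX^r_{[I]}$ with $|a_I|\le C|x-y|\le(C'|x-y|^{1/s})^{|I|}$. Apply \eqref{e.NSW} to this segment if $r=0$, and to its image under $\delta_r$ if $r>0$. In both cases we get $d_r(x,y)\le C|x-y|^{1/s}$.

Now take a control $u:[0,1]\to\R^m$ with $\sup|u|<a$, and solve $\dot x=\sum u_iX_i^0$ and $\dot y=\sum u_iX_i^r$ from the origin. The curve $x$ stays in $\Omega_0(3)$. By Gronwall's inequality $y$ stays in $K$ and $|x(1)-y(1)|\le Cr$. So the endpoints are within $Cr^{1/s}$ of each other for both $d_0$ and $d_r$, which gives the inclusions.
\end{proof}

\begin{lemma}[Uniform interior estimate]\label{l.interior}
Let $\Ucal=\Omega_0(1/2)$ and $\chi\in C_c^\infty(\Ucal)$. There are $k$ and $C$ such that for all $f\in C^\infty(\Ucal)$ and $0<r\le r_0$
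\[
\|\chi f\|_{C^1(\R^N)}\le C\sum_{j=0}^k\|\Lcal_r^jf\|_{L^2(\Ucal)} .
\]
\end{lemma}

\begin{proof}
Define $\|\cdot\|_{(k),r}$ using $X_i^r$ and $\mu_r$. Multiplying \eqref{e.RS} by $r^{k+2}$ and rescaling gives $\|v\|_{(k+2),r}\le C(\|\Lcal_rv\|_{(k),r}+\|v\|_r)$ for $v\in C_c^\infty(\Ucal)$. Hence, if $\chi'\in C_c^\infty(\Ucal)$ equals $1$ near $\supp\chi$,
\[
\|\chi f\|_{(k+2),r}\le C\left(\|\chi\Lcal_rf\|_{(k),r}+\|\chi'f\|_{(k+1),r}\right).
\]
Integration by parts gives $\|\chi f\|_{(1),r}\le C(\|\chi'\Lcal_rf\|_r+\|\chi'f\|_r)$. By induction, $\|\chi f\|_{(k),r}\le C\sum_{j\le k}\|\Lcal_r^jf\|_{L^2(\Ucal)}$ for every $k$ and $\chi$. By \eqref{e.close} the norm $\|\cdot\|_{(ls),r}$ dominates the Euclidean $H^l$ norm, and the Sobolev embedding finishes the proof.
\end{proof}

\subsection{Smoothing by the wave group}

The use of the wave group to localize functions of a Laplacian goes back to Cheeger, Gromov and Taylor \cite{ChGT}. Fix an even probability density $\theta\in C_c^\infty(-1,1)$, and set
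\[
F(y):=\int\theta(t)\cos(ty)\,dt,\qquad J_\ell:=F\big(\ell\sqrt{-\Lcal_M}\big).
\]

\begin{proposition}[Smoothing]\label{p.smooth}
Suppose $B_b$ is relatively compact, $0<\ell\le1$ and $a+\ell\le b$. Then $J_\ell$ maps $C_c^\infty(B_a)$ to $C_c^\infty(B_{a+\ell})$, and for $u\in C_c^\infty(B_a)$
\begin{gather}
\Ecal(J_\ell u)\le\Ecal(u),\quad \|J_\ell u\|^2\ge\|u\|^2-\ell^2\Ecal(u),\quad \|J_\ell u-u\|^2\le\ell^2\Ecal(u),\label{e.J1}\\
\|J_\ell u\|_{(k)}\le C_k\,\ell^{1-k}\big(\|u\|+\Ecal(u)^{1/2}\big)\qquad\text{for } k\ge1,\label{e.J2}
\end{gather}
where $C_k$ does not depend on $a$, $\ell$ or $u$.
\end{proposition}

\begin{proof}
Since $F$ is a Schwartz function, $J_\ell u$ is in the domain of all powers of $\Lcal_M$, and so it is smooth. Finite propagation speed gives the claim about its support. We have $|F|\le1$, $F(y)^2\ge1-y^2$ and $|1-F(y)|\le|y|$, so \eqref{e.J1} follows from the spectral theorem. This includes \eqref{e.J2} for $k=1$. The spectral theorem also gives $\|\Lcal^jJ_\ell u\|\le C_j\ell^{1-2j}\Ecal(u)^{1/2}$ for $j\ge1$. Iterating \eqref{e.RS} we obtain \eqref{e.J2} for even $k$, and then \eqref{e.interp} gives it for odd $k\ge3$.
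\end{proof}

\section{Convergence of the spectrum}\label{s.spectrum}

The main result of this section is Theorem~\ref{t.main}. The difference $X_i^r-X_i^0$ has size $r$, but it need not be horizontal. After smoothing at scale $\eps$, a derivative in an arbitrary direction costs a factor $\eps^{1-s}$, while the radius grows by $\eps$. The errors $r\eps^{1-s}$ and $\eps$ agree when $\eps=r^{1/s}$.

\begin{proposition}[Transfer of test functions]\label{p.transfer}
There are constants $C,C_*$ with the following property. Let $0<r\le r_0$, $\eps=r^{1/s}$, $0<a\le1$, and let $(p,q)$ be $(0,r)$ or $(r,0)$. Then there is a linear map
$J:C_c^\infty(\Omega_p(a))\to C_c^\infty(\Omega_q(a+C_*\eps))$ such that
\begin{align*}
\Ecal_q(Ju)&\le\Ecal_p(u)+C\eps\left(\Ecal_p(u)+\|u\|_p^2\right),\\
\|Ju\|_q^2&\ge(1-C\eps)\left(\|u\|_p^2-\eps^2\Ecal_p(u)\right),\\
\|Ju-u\|_p^2&\le\eps^2\Ecal_p(u).
\end{align*}
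\end{proposition}

\begin{proof}
If $p=0$, let $J$ be the operator $J_\eps$ of the tangent cone. If $p=r$, let $Ju:=\left(J_{\eps r}(u\circ\delta_{1/r})\right)\circ\delta_r$, where $J_{\eps r}$ acts on $M$. In this way Proposition~\ref{p.smooth} is applied to two fixed structures only, and its constants do not depend on $r$.

In both cases $v=Ju$ belongs to $C_c^\infty(\Omega_p(a+\eps))$, and hence to $C_c^\infty(\Omega_q(a+C_*\eps))$ by Lemma~\ref{l.balls}. The inequalities \eqref{e.J1} hold for $\Ecal_p$ and $\|\cdot\|_p$ with $\ell=\eps$. Together with \eqref{e.close} they give the last two claims.

For $p=r$ and $1\le|I|\le s$, rescaling \eqref{e.J2} gives
\[
\|X_I^rv\|_r\le Cr^{|I|}(\eps r)^{1-|I|}\big(\|u\|_r+r^{-1}\Ecal_r(u)^{1/2}\big)\le C\eps^{1-s}\big(\|u\|_r+\Ecal_r(u)^{1/2}\big).
\]
For $p=0$ the corresponding bound is immediate from \eqref{e.J2}. By \eqref{e.close} the Euclidean gradient therefore satisfies $\|\partial v\|_p\le C\eps^{1-s}(\|u\|_p+\Ecal_p(u)^{1/2})$, and
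\begin{align*}
\Ecal_q(v)^{1/2}&\le(1+Cr)\big(\Ecal_p(v)^{1/2}+Cr\|\partial v\|_p\big)\\
&\le\Ecal_p(u)^{1/2}+C\eps\big(\|u\|_p+\Ecal_p(u)^{1/2}\big).
\end{align*}
Squaring gives the first claim.
\end{proof}

\begin{theorem}[Eigenvalues of small balls]\label{t.main}
Let Assumption~\ref{a.main} hold, and let $o\in M$ be any point, of step $s$. There are $c,C>0$ such that
\[
\left|\frac{r^2\lambda_n(B_r)}{\hl_n}-1\right|\le C\left(r^{1/s}+r^{2/s}\hl_n\right)
\]
for all $n\ge1$ and $r>0$ with $r^{2/s}\hl_n\le c$. In particular, $r^2\lambda_n(B_r)=\hl_n+O(r^{1/s})$ for each $n$.
\end{theorem}

\begin{proof}
Let $\eps=r^{1/s}$. Since $\hl_n\ge\hl_1>0$, the condition $\eps^2\hl_n\le c$ forces $r$ to be small when $c$ is small.

In the setting of Proposition~\ref{p.transfer}, put $\Lambda=\Lambda_n^p(a)$ and suppose $\eps^2\Lambda<1$. For $\Lambda<\Lambda'<\eps^{-2}$ there is an $n$-dimensional subspace of $C_c^\infty(\Omega_p(a))$ on which $\Ecal_p(u)\le\Lambda'\|u\|_p^2$. The lower bound for $\|Ju\|_q$ shows that $J$ is injective on this subspace. We use its image in the min-max principle and let $\Lambda'\downarrow\Lambda$. This gives
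\begin{equation}\label{e.minmax}
\Lambda_n^q(a+C_*\eps)\le\frac{\Lambda+C\eps(1+\Lambda)}{1-\eps^2\Lambda}.
\end{equation}

First take $(p,q)=(0,r)$ and $a=1-C_*\eps$. By \eqref{e.scaling}, $\Lambda=(1-C_*\eps)^{-2}\hl_n$. If $c$ is small, then \eqref{e.minmax} applies and yields
\[
r^2\lambda_n(B_r)\le\hl_n\big(1+C\eps+C\eps^2\hl_n\big)\le2\hl_n .
\]
Next take $(p,q)=(r,0)$ and $a=1$. Now $\Lambda=r^2\lambda_n(B_r)\le2\hl_n$, so
\[
\frac{\hl_n}{(1+C_*\eps)^2}\le\frac{r^2\lambda_n(B_r)+C\eps\hl_n}{1-2\eps^2\hl_n}.
\]
This gives the matching lower bound.
\end{proof}

\section{Small deviations}\label{s.small}

\subsection{Exit probabilities}

Let $\hp$ be the positive $L^2$-normalized ground state of $\Omega_0(1)$, and let $\widehat c:=\int\hp\,dx$. We show that the survival probability is determined by $\lambda_1(B_r)$ up to a factor which depends only on the tangent cone.

\begin{theorem}[Survival in a small ball]\label{t.small}
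Under Assumption~\ref{a.main} there are $C,\gamma,r_0>0$ and a function $\varpi$ with $\lim_{r\to0}\varpi(r)=0$ such that
\[
\left|e^{\lambda_1(B_r)t}\,\Prob^{\delta_rx}(\tau_r>t)-\widehat c\,\hp(x)\right|\le\varpi(r)+Ce^{-\gamma t/r^2}
\]
for all $0<r\le r_0$, $t\ge r^2$ and $x\in\Omega_0(1/4)$.
\end{theorem}

\begin{proof}
Let $\varphi^r$ be the positive normalized ground state of $\Omega_r(1)$, extended by zero, and let $c^r:=\int\varphi^rd\mu_r$. We first prove that $\varphi^r\to\hp$ in $L^2(\R^N)$.

Choose $u_r\in C_c^\infty(\Omega_r(1))$ within $r$ of $\varphi^r$ in the form norm. Let $J$ be given by Proposition~\ref{p.transfer} with $(p,q)=(r,0)$, and set $v_r:=(Ju_r)\circ\delta_{1+C_*\eps}\in C_c^\infty(\Omega_0(1))$. That proposition and Theorem~\ref{t.main} give
\[
\|Ju_r-\varphi^r\|_0\to0,\qquad\|v_r\|_0\to1,\qquad\limsup_{r\to0}\Ecal_0(v_r)\le\hl_1 .
\]
As $\hl_2>\hl_1$, the $L^2$ distance from $v_r$ to $\{\hp,-\hp\}$ tends to zero. Dilations act continuously on $L^2$, so the same is true for $\varphi^r$. Since $\varphi^r\ge0$, the limit is $\hp$.

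It follows that $c^r\to\widehat c$. For small $r$ we have $\Omega_0(1/2)\subset\Omega_r(1)$, and by Lemma~\ref{l.interior} the functions $\varphi^r$ are uniformly bounded and uniformly Lipschitz on $\Omega_0(1/4)$. Therefore
\[
\varpi(r):=\sup_{\Omega_0(1/4)}|c^r\varphi^r-\widehat c\,\hp|\longrightarrow0 .
\]

Let $T=t/r^2\ge1$, and consider $\Lcal_r$ with the Dirichlet condition in $\Omega_r(1)$. By \eqref{e.survival},
\[
\Prob^{\delta_rx}(\tau_r>t)=e^{-T\Lambda_1^r(1)}c^r\varphi^r(x)+f(x),\qquad f:=e^{T\Lcal_r}(1-c^r\varphi^r).
\]
The function $1-c^r\varphi^r$ is orthogonal to $\varphi^r$, so $\|\Lcal_r^jf\|_r\le C_je^{-(T-1)\Lambda_2^r(1)}$. By Theorem~\ref{t.main}, for small $r$ the eigenvalue $\Lambda_2^r(1)$ is bounded and exceeds $\Lambda_1^r(1)$ by at least $\gamma:=(\hl_2-\hl_1)/2$. Lemma~\ref{l.interior} now gives $|f|\le Ce^{-T\Lambda_1^r(1)-\gamma T}$ on $\Omega_0(1/4)$.
\end{proof}

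\begin{corollary}[Small deviation principle]\label{c.log}
For every $t>0$,
\[
-r^2\log\Prob^o\Big(\sup_{0\le t'\le t}d(o,\xi_{t'})<r\Big)=\hl_1t+O(r^{1/s})\qquad\text{as } r\to0 .
\]
The same holds for the diffusion generated by $\Lcal+\sum b_iX_i$ with any smooth functions $b_i$, and in particular for the generator $\sum X_i^2$.
\end{corollary}

\begin{proof}
The first claim follows from Theorems~\ref{t.main} and~\ref{t.small}, since $\hp(0)>0$. For the second we may assume that the $b_i$ have compact support. By Girsanov's theorem the new diffusion is obtained up to time $t$ by passing to an equivalent measure $\widetilde\Prob$. The densities in both directions have $L^q$ norms at most $e^{Cqt}$ for $q\ge1$. For $A=\{\tau_r>t\}$, H\"older's inequality gives
\[
\widetilde\Prob(A)\le e^{Cqt}\,\Prob^o(A)^{1-1/q},\qquad \Prob^o(A)\le e^{Cqt}\,\widetilde\Prob(A)^{1-1/q}.
\]
With $q=1/r$ we obtain $r^2\log\widetilde\Prob(A)=r^2\log\Prob^o(A)+O(r)$.
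\end{proof}

\subsection{Chung's law of the iterated logarithm}

Theorem~\ref{t.small} is uniform in time and in the starting point. This lets us run the classical Borel--Cantelli proof of Chung's law \cite{Ch} without a group structure.

\begin{corollary}\label{c.chung}
Under Assumption~\ref{a.main}, $\Prob^o$-almost surely
\[
\liminf_{t\to0}\sqrt{\frac{\log\log(1/t)}{t}}\ \sup_{0\le t'\le t}d(o,\xi_{t'})=\sqrt{\hl_1}.
\]
\end{corollary}

\begin{proof}
For $\beta>0$ put $r(t):=\beta\,(\hl_1t/\log\log(1/t))^{1/2}$. By Theorems~\ref{t.main} and~\ref{t.small} and Lemma~\ref{l.balls},
\begin{equation}\label{e.lil}
\Prob^y(\tau_{r(t)}>t)=\left(\log(1/t)\right)^{-\beta^{-2}+o(1)}\quad\text{as $t\to0$, uniformly in } y\in B_{r(t)/8}.
\end{equation}
Let $\beta<1$ and $t_k=q^k$ with $0<q<1$. The probabilities \eqref{e.lil} are summable along $t_k$, so almost surely $\tau_{r(t_k)}\le t_k$ for all large $k$. By monotonicity of the supremum, the lower limit is at least $\beta(q\hl_1)^{1/2}$. Now let $\beta,q\uparrow1$.

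Let $\beta>1$, $t_k=k^{-2k}$ and $r_k=r(t_k)$. Set $A_k:=\{\tau_{r_k}>t_k\}$ and $E_k:=\{\tau_{r_k/8}>t_{k+1}\}$. Take $\chi\in C_c^\infty(\Omega_0(1/2))$ with $\chi(0)=1$. Dynkin's formula for $\chi\circ\delta_{1/r}$ gives $\Prob^o(\tau_r\le t)\le Ct/r^2$. Hence $\Prob^o(E_k^c)\le Ck^{-2}\log k$, and almost surely $E_k$ occurs for all large $k$.

By the Markov property and \eqref{e.lil}, on $E_k$ the conditional probability of $A_k$ given the path up to time $t_{k+1}$ is at least a number $p_k$, where $\sum p_k=\infty$. The events $E_j\setminus A_j$ with $j>k$ are determined by that part of the path. Successive conditioning gives
\[
\Prob^o\Big(\bigcap_{k=n}^l(E_k\setminus A_k)\Big)\le\prod_{k=n}^l(1-p_k)\longrightarrow0\qquad\text{as } l\to\infty .
\]
So almost surely $A_k$ occurs infinitely often, and the lower limit is at most $\beta\hl_1^{1/2}$. Finally let $\beta\downarrow1$.
\end{proof}

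\section{Contact manifolds, curvature and exact small deviations}\label{s.contact}

\subsection{The two-term expansion}

In this section $M$ is a three-dimensional contact sub-Riemannian manifold. Let $E_1,E_2$ be a local orthonormal frame. Let $\alpha$ be the contact form with $\alpha([E_1,E_2])=1$, and let $Z$ be its Reeb field, so that $[E_1,E_2]=Z+c_1E_1+c_2E_2$. We take $\mu$ to be the Popp volume $|\alpha\wedge d\alpha|$. The curvature
\begin{equation}\label{e.kappa}
\kappa:=E_1c_2-E_2c_1-c_1^2-c_2^2+\tfrac12\big(\langle[Z,E_1],E_2\rangle-\langle[Z,E_2],E_1\rangle\big)
\end{equation}
does not depend on the frame, see \cite[Section 2]{BBL}.

The tangent cone is $\Hei=\R^3$ with the Lebesgue measure and the frame
\[
X=\partial_x-\tfrac y2\partial_z,\qquad Y=\partial_y+\tfrac x2\partial_z .
\]
We write $\nabla v=(Xv,Yv)$ and use cylindrical coordinates $(R,\theta,z)$. The \emph{axis} is the set $\{R=0\}$. Let $\rho$ be the distance from the origin in $\Hei$, and let $B=\{\rho<1\}$ and $\Sigma=\{\rho=1\}$.

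We recall the description of geodesics in $\Hei$ \cite{ABB}. A point off the axis is joined to the origin by a unique minimizer, which depends smoothly on the point, and $\rho$ is smooth there. The sphere $\Sigma$ meets the axis at the \emph{poles} $(0,0,\pm z_*)$, where $z_*=1/(4\pi)$. The remaining part $\Sigma^\circ$ is parametrized by $\theta$ and $w\in(-2\pi,2\pi)$:
\begin{equation}\label{e.sphere}
R(w)=\frac{2\sin(w/2)}{w},\qquad z(w)=\frac{w-\sin w}{2w^2}.
\end{equation}
In the orthonormal frame $e_1=\partial_R$, $e_2=R^{-1}\partial_\theta+\frac R2\partial_z$ we have on $\Sigma^\circ$
\begin{equation}\label{e.gradient}
e_1\rho=\cos(w/2),\qquad e_2\rho=\sin(w/2),\qquad\partial_z\rho=w .
\end{equation}
Let $d\sigma:=|R(w)R'(w)/w|\,dw\,d\theta$. This is the Euclidean area on $\Sigma^\circ$ divided by the length of the Euclidean gradient of $\rho$. We denote by $\lambda_n^{\Hei}$ the Dirichlet eigenvalues of $-(X^2+Y^2)$ in $B$, and by $\varphi$ the positive normalized ground state.

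\begin{theorem}[Eigenvalues on contact manifolds]\label{t.contact}
Let $o$ be a point of a three-dimensional contact sub-Riemannian manifold with the Popp volume.

(1) There are $C,r_0>0$ such that for all $n\ge1$ and $0<r\le r_0$
\[
\left|\frac{r^2\lambda_n(B_r)}{\lambda_n^{\Hei}}-1\right|\le Cr^2 .
\]

(2) For every $n$ there is $b_n\in\R$ such that $\lambda_n(B_r)=r^{-2}\lambda_n^{\Hei}+b_n+o(1)$ as $r\to0$.

(3) We have $b_1=-\mathsf a\,\kappa(o)$, where $\mathsf a$ is the universal constant
\begin{equation}\label{e.a}
\mathsf a=\frac14\int_BR^2\Big((\partial_R\varphi)^2-\frac{R^2}{4}(\partial_z\varphi)^2\Big)+\int_{\Sigma^\circ}\frac{2w-4\sin w+\sin2w}{16w^3}\,|\nabla\varphi|^2\,d\sigma .
\end{equation}
\end{theorem}

Combining this with Theorem~\ref{t.small} we obtain the exact analogue of \eqref{e.intro1}.

\begin{corollary}[Exact small deviations]\label{c.exact}
In the same setting, for every $t>0$
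\[
\lim_{r\to0}e^{\lambda_1^{\Hei}t/r^2}\,\Prob^o(\tau_r>t)=e^{\mathsf a\kappa(o)t}\,\varphi(0)\int_B\varphi .
\]
\end{corollary}

\begin{example}[The group $\SUtwo$]
The structure considered in \cite{CGT} is given by left-invariant fields with $[E_1,E_2]=Z$, $[E_2,Z]=E_1$ and $[Z,E_1]=E_2$. Its Popp volume is a Haar measure, and \eqref{e.kappa} gives $\kappa=1$. Hence $r^2\lambda_1(B_r)=\lambda_1^{\Hei}-\mathsf ar^2+o(r^2)$, and the convergence in \cite[Theorem 5.8]{CGT} holds with relative error $O(r^2)$ uniformly over the whole spectrum.
\end{example}

\begin{remark}
The order $r^2$ in (1) is optimal when $\kappa(o)\ne0$. Indeed, by Weyl's law \cite{Met,FH} the counting function of a ball is asymptotic to a universal constant times its volume times $\lambda^2$. So the ratio in (1) tends to $(r^4|B|/\mu(B_r))^{1/2}$ as $n\to\infty$. By \cite[Theorem 1]{BBL} this limit is $1+c\kappa(o)r^2+O(r^3)$ with $c>0$.
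\end{remark}

\subsection{Reduction to a perturbation of the Heisenberg metric}

Privileged coordinates are not unique, and we choose them so that neither the distribution nor the measure depends on $r$. The following variant of the usual normal forms (see \cite[Section 2.2]{BBL}) is proved in Appendix~\ref{s.normal}.

\begin{lemma}[Normal form]\label{l.normal}
There are coordinates at $o$ in which the distribution is spanned by $X,Y$, the measure $\mu$ is the Lebesgue measure, and the matrix $G$ of the metric in the frame $X,Y$ satisfies
\begin{equation}\label{e.G}
G\circ\delta_r=I+r^2Q+O(r^3)
\end{equation}
uniformly on compact sets. Here $Q=\frac14\kappa(o)Q_0+zT$, where $T$ is a constant symmetric matrix with trace zero and
\[
Q_0=\begin{pmatrix}x^2-y^2&2xy\\2xy&y^2-x^2\end{pmatrix}.
\]
\end{lemma}

It is convenient to allow any smooth metric $G$ satisfying \eqref{e.G}, where $Q$ is any symmetric matrix whose entries are linear combinations of $x^2,xy,y^2,z$. The measure is always the Lebesgue measure. Put $h:=r^2$ and $\rho_r:=d_r(0,\cdot)$. Then
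\[
\Ecal_r(v)=\int\langle(G\circ\delta_r)^{-1}\nabla v,\nabla v\rangle .
\]
On compact sets, lengths and energies differ from those of $\Hei$ by a factor $1+O(h)$. In particular, there is $C_0$ such that for small $r$
\begin{equation}\label{e.C0}
|\rho_r-\rho|\le C_0h\ \text{ on }\Omega_0(2),\qquad \Omega_0(1-C_0h)\subset\Omega_r(1)\subset\Omega_0(1+C_0h).
\end{equation}

For $p$ off the axis let $\gamma$ be the unit speed minimizer in $\Hei$ from $0$ to $p$. Writing velocities in the frame $X,Y$, define
\begin{equation}\label{e.f}
f_Q(p):=\frac12\int_0^{\rho(p)}\langle Q(\gamma)\dot\gamma,\dot\gamma\rangle\,dt .
\end{equation}
This function is smooth off the axis and linear in $Q$. It need not extend continuously to the poles.

\begin{lemma}[Variation of the distance]\label{l.distance}
We have $\rho_r=\rho+hf_Q+o(h)$ uniformly on compact sets disjoint from the axis. In particular, $|f_Q|\le C_0$ on $\Sigma^\circ$.
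\end{lemma}

\begin{proof}
Let $r_k\to0$ and $p_k\to p$, with $p$ off the axis. Let $\gamma_k:[0,1]\to\Hei$ be horizontal curves from $0$ to $p_k$ with constant Heisenberg speeds $\ell_k\to\rho(p)$. Any weak $L^2$ limit of their velocities defines a curve from $0$ to $p$ and has norm at most $\rho(p)$. It is therefore the velocity of the unique minimizer. As the norms converge, the velocities converge strongly and the curves converge uniformly. So the length of $\gamma_k$ in the metric $G\circ\delta_{r_k}$ is
\[
\ell_k+\frac{r_k^2}{2\ell_k}\int_0^1\langle Q(\gamma_k)\dot\gamma_k,\dot\gamma_k\rangle\,dt+O(r_k^3)=\ell_k+r_k^2f_Q(p)+o(r_k^2).
\]
Choosing Heisenberg minimizers gives the upper bound for $\rho_{r_k}(p_k)$. Choosing minimizers for $G\circ\delta_{r_k}$ and using $\ell_k\ge\rho(p_k)$ gives the lower bound.
\end{proof}

\subsection{Contact flows}

A smooth function $\psi$ on $\Hei$ generates the \emph{contact vector field} (see \cite{KR})
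\[
V_\psi:=(Y\psi)X-(X\psi)Y+\psi\,\partial_z=(e_2\psi)e_1-(e_1\psi)e_2+\psi\,\partial_z .
\]
Its flow preserves the horizontal distribution. Indeed, a direct computation gives
\begin{equation}\label{e.brackets}
\begin{gathered}
[X,V_\psi]=(XY\psi)X-(X^2\psi)Y,\qquad[Y,V_\psi]=(Y^2\psi)X-(YX\psi)Y,\\
\dv V_\psi=2\partial_z\psi .
\end{gathered}
\end{equation}
Fix an eigenvalue $\lambda$ of $B$ and let $\mathcal H$ be its eigenspace. For $v\in\mathcal H$ and a contact field $V$ define the quadratic forms
\begin{equation}\label{e.q}
\begin{aligned}
\mathfrak e_Q(v)&:=-\int_B\langle Q\nabla v,\nabla v\rangle,\\
\mathfrak q_V(v)&:=\int_B\Big(2Xv\,[X,V]v+2Yv\,[Y,V]v-(\dv V)\big(|\nabla v|^2-\lambda v^2\big)\Big).
\end{aligned}
\end{equation}
The generator of dilations is $D:=V_{2z}=R\partial_R+2z\partial_z$. It satisfies $D\rho=\rho$ and $\mathfrak q_D(v)=2\lambda\|v\|^2$. We write $\beta_j(\mathfrak q)$ for the $j$-th smallest eigenvalue of a quadratic form $\mathfrak q$ on $\mathcal H\subset L^2(B)$.

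\begin{lemma}[Perturbation along a contact flow]\label{l.flow}
Let $\Psi_h$ be the flow of a smooth contact field $V$, and let $\lambda_n^{\Hei}$ be the $j$-th of the eigenvalues equal to $\lambda$. Then the $n$-th Dirichlet eigenvalue of $\Ecal_r$ in $\Psi_{-h}(B)$ is
\[
\lambda+h\,\beta_j(\mathfrak e_Q+\mathfrak q_V)+o(h).
\]
\end{lemma}

\begin{proof}
The map $v\mapsto v\circ\Psi_h$ sends $C_c^\infty(B)$ onto $C_c^\infty(\Psi_{-h}(B))$. We have $(\Psi_h)_*X=X+h[X,V]+O(h^2)$ with a horizontal remainder, and similarly for $Y$. Changing variables we find
\begin{align*}
\Ecal_r(v\circ\Psi_h)&=\big(1+O(h^{3/2})\big)\Ecal_0(v)+h\,\mathfrak e_Q(v)\\
&\qquad+h\int_B\Big(2Xv\,[X,V]v+2Yv\,[Y,V]v-(\dv V)|\nabla v|^2\Big),\\
\|v\circ\Psi_h\|^2&=\big(1+O(h^2)\big)\|v\|^2-h\int_B(\dv V)v^2 ,
\end{align*}
uniformly in $v$. By the min-max principle the remainders change the $n$-th eigenvalue by $O(h^{3/2})$. By \eqref{e.brackets} the linear terms are bounded relative to $\Ecal_0(v)$ and $\|v\|^2$ respectively. The claim is now Rellich's first order formula for an eigenvalue of finite multiplicity \cite[Chapter VII, \S\S4, 6]{Kato}.
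\end{proof}

We next construct a field which moves the poles outward at a negligible spectral cost. For small $\eta>0$ consider the following neighborhood of the poles:
\[
\Ncal_\eta:=\big\{R<\eta/2,\ \big||z|-z_*\big|<\eta^2/2\big\}.
\]

\begin{proposition}[A barrier at the poles]\label{p.barrier}
For small $\eta$ there is a smooth compactly supported contact field $U_\eta$, tangent to the axis, such that

(1) $U_\eta\rho\ge0$ on $\Sigma^\circ$, and $U_\eta\rho\ge1$ on $\Ncal_\eta$ off the axis;

(2) $\mathfrak q_{U_\eta}\to0$ on $\mathcal H$ as $\eta\to0$.
\end{proposition}

\begin{proof}
Let $\chi\in C_c^\infty(-1,1)$ be even, equal to $1$ on $[-1/2,1/2]$ and nonincreasing on $[0,1]$. Set $U_\eta:=V_\psi$, where
\[
\psi:=\chi\Big(\frac R\eta\Big)\left(\chi\Big(\frac{z-z_*}{\eta^2}\Big)-\chi\Big(\frac{z+z_*}{\eta^2}\Big)\right).
\]
In $\{R<\eta/2\}$ the function $\psi$ depends only on $z$, and $U_\eta=\psi\partial_z+\frac12\psi'R\partial_R$. So $U_\eta$ is tangent to the axis.

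(1) On $\Ncal_\eta$ we have $U_\eta=\operatorname{sgn}(z)\partial_z$. By \eqref{e.gradient} and homogeneity, $\operatorname{sgn}(z)\partial_z\rho$ tends to $2\pi$ at the poles, which proves the second inequality. Along $\Sigma^\circ$ we have $d|z|/dR=-\cos(w/2)/|w|$, and this tends to $1/(2\pi)$ at the poles. Hence on $\Sigma^\circ\cap\supp\psi$ we have $|z|>z_*$ and $R\le C\eta^2<\eta/2$. At these points $w\psi\ge0$, $\psi'\le0$ and $\cos(w/2)<0$. Therefore
\[
U_\eta\rho=w\psi+\tfrac12R\psi'\cos(w/2)\ge0 .
\]

(2) Let $v\in\mathcal H$. It is bounded, since the Dirichlet heat kernel is dominated by the heat kernel of $\Hei$. Testing the eigenvalue equation against $gv$, with $g$ smooth on $\Hei$, gives
\[
\int_Bg|\nabla v|^2=\lambda\int_Bgv^2+\frac12\int_Bv^2\,(X^2+Y^2)g .
\]
We take the Jerison--Lee functions \cite{JL} centered at the upper pole,
\[
g_\ell:=\big((R^2+\ell^2)^2+16(z-z_*)^2\big)^{-1/2},\qquad(X^2+Y^2)g_\ell=-4\ell^2g_\ell^3\le0 .
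\]
They increase to $g_0$ as $\ell\downarrow0$, and $g_0$ is integrable on $B$. Hence
\begin{equation}\label{e.weighted}
\int_Bg_0|\nabla v|^2\le\lambda\|v\|_\infty^2\int_Bg_0<\infty .
\end{equation}
Let $K_\eta$ be the part of $B\cap\supp\psi$ near the upper pole. Its volume is $O(\eta^4)$, and $\eta^{-2}\le Cg_0$ on it. The fields $X,Y$ are homogeneous and commute with translations in $z$, so $\partial_z\psi$ and all second horizontal derivatives of $\psi$ are $O(\eta^{-2})$. By \eqref{e.brackets} the contribution of $K_\eta$ to $|\mathfrak q_{U_\eta}(v)|$ is at most
\[
C\eta^{-2}\int_{K_\eta}\big(|\nabla v|^2+v^2\big)\le C\int_{K_\eta}g_0|\nabla v|^2+C\eta^2\|v\|_\infty^2 .
\]
This tends to zero by \eqref{e.weighted}. The lower pole is treated in the same way.
\end{proof}

\begin{definition}
A family of smooth vector fields $W_\eta$ is \emph{admissible for $Q$} if each $W_\eta$ has compact support disjoint from the axis, and there is $C_1\ge C_0$ such that for all small $\eta$
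\[
W_\eta\rho=f_Q\ \text{ on }\Sigma^\circ\setminus\Ncal_\eta,\qquad|W_\eta\rho-f_Q|\le C_1\ \text{ on }\Sigma^\circ\cap\Ncal_\eta .
\]
For such a family we put $V_\eta^\pm:=W_\eta\pm(C_1U_\eta+\eta D)$.
\end{definition}

\begin{lemma}[Trapping the ball]\label{l.trap}
Let $W_\eta$ be admissible, fix $\eta$, and let $\Psi^\pm$ be the flows of $V_\eta^\pm$. Then for all small $r$
\[
\Psi^+_{-h}(B)\subset\Omega_r(1)\subset\Psi^-_{-h}(B).
\]
\end{lemma}

\begin{proof}
Outside any fixed neighborhood of $\Sigma$ the three sets coincide with $B$ for small $r$. So it is enough to prove $\rho\circ\Psi_h^-\le\rho_r\le\rho\circ\Psi_h^+$ on one such neighborhood.

Choose an open neighborhood $\Ncal'$ of the poles with closure in $\Ncal_\eta\setminus\supp W_\eta$. On the latter set $\pm V_\eta^\pm\rho\ge C_1\ge C_0$ off the axis. The flows preserve the axis, so for small $h$ we get $\pm(\rho\circ\Psi_h^\pm-\rho)\ge C_0h$ on $\Ncal'$ off the axis, and then on all of $\Ncal'$ by continuity. By \eqref{e.C0} the required inequalities hold on $\Ncal'$.

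On $\Sigma\setminus\Ncal'$ we have $\pm(V_\eta^\pm\rho-f_Q)\ge\eta$, by admissibility and Proposition~\ref{p.barrier}(1). Hence $\pm(V_\eta^\pm\rho-f_Q)\ge\eta/2$ on a compact neighborhood of this set disjoint from the axis. There $\rho\circ\Psi_h^\pm=\rho+hV_\eta^\pm\rho+O(h^2)$, and Lemma~\ref{l.distance} gives the inequalities.
\end{proof}

To combine Lemmas~\ref{l.flow} and~\ref{l.trap} we need admissible fields which are contact. This leads to an ordinary differential equation along the characteristic curves of $\Sigma^\circ$, with one solvability condition on each curve. The conditions can be met by a bounded correction near a pole.

\begin{proposition}\label{p.exist}
For every $Q$ there is an admissible family of contact fields.
\end{proposition}

\begin{proof}
By \eqref{e.gradient} the field $\Theta:=\cos(w/2)e_2-\sin(w/2)e_1$ is tangent to $\Sigma^\circ$, and $V_\psi\rho=w\psi+\Theta\psi$ on $\Sigma^\circ$. Since $\Theta R=-\sin(w/2)$, we have $\Theta(R^2)=-wR^2$, and
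\[
\Theta w=A(w):=-\frac{\sin(w/2)}{R'(w)} .
\]
The function $A$ is smooth and positive on $(-2\pi,2\pi)$, with $A(0)=6$. As $\Theta\theta$ depends only on $w$, we can replace $\theta$ by an angle $\vartheta=\theta-\theta_0(w)$ so that $\Theta=A\partial_w$ in the coordinates $(w,\vartheta)$. If $\psi=R^2k$ on $\Sigma^\circ$, then
\begin{equation}\label{e.ode}
V_\psi\rho=\frac{\partial_wk}{\omega(w)},\qquad\omega:=\frac1{AR^2}.
\end{equation}
By \eqref{e.sphere}, $\omega(w)\sim4\pi(2\pi-w)^{-3}$ as $w\uparrow2\pi$. In particular $\omega$ is not integrable.

Choose $\zeta_\eta\in C_c^\infty(-2\pi,2\pi)$ with $0\le\zeta_\eta\le1$ and $\zeta_\eta(w)=1$ on $\Sigma^\circ\setminus\Ncal_\eta$. Put $m(\vartheta):=\int\zeta_\eta f_Q\,\omega\,dw$. Since $\omega$ is not integrable, there is $\zeta'\in C_c^\infty(-2\pi,2\pi)$ with $0\le\zeta'\le1$, which vanishes on $\Sigma^\circ\setminus\Ncal_\eta$ and satisfies $m':=\int\zeta'\omega\,dw>\max|m|$. Set
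\[
g:=\zeta_\eta f_Q-\frac{m(\vartheta)}{m'}\,\zeta',\qquad k(w,\vartheta):=\int_{-2\pi}^wg(w',\vartheta)\,\omega(w')\,dw' .
\]
The integral of $g\omega$ in $w$ vanishes for every $\vartheta$, so $k\in C_c^\infty(\Sigma^\circ)$. Extend $R^2k$ to a smooth function $\psi$ with compact support disjoint from the axis. By \eqref{e.ode}, $V_\psi\rho=g$ on $\Sigma^\circ$. Thus $W_\eta:=V_\psi$ is admissible with $C_1=C_0+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.contact}}

\begin{proof}[Proof of (1)]
We have $(1-Ch)\Ecal_0\le\Ecal_r\le(1+Ch)\Ecal_0$ on $C_c^\infty(\Omega_0(2))$. By \eqref{e.C0}, \eqref{e.scaling} and the min-max principle, for all $n$
\[
\frac{1-Ch}{(1+C_0h)^2}\,\lambda_n^{\Hei}\le r^2\lambda_n(B_r)\le\frac{1+Ch}{(1-C_0h)^2}\,\lambda_n^{\Hei}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (2)]
Let $W_\eta$ be any admissible family of contact fields, and let $\lambda=\lambda_n^{\Hei}$ and $j$ be as in Lemma~\ref{l.flow}. Note that $\lambda_n(B_r)-r^{-2}\lambda=(\Lambda_n^r(1)-\lambda)/h$. By domain monotonicity and Lemmas~\ref{l.flow} and~\ref{l.trap}, all limit points of this quantity as $r\to0$ lie in the interval
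\[
\Big[\beta_j\big(\mathfrak e_Q+\mathfrak q_{V_\eta^-}\big),\ \beta_j\big(\mathfrak e_Q+\mathfrak q_{V_\eta^+}\big)\Big].
\]
The form $\mathfrak q_V$ is linear in $V$. So both endpoints differ from $\beta_j(\mathfrak e_Q+\mathfrak q_{W_\eta})$ by at most $C_1\|\mathfrak q_{U_\eta}\|+2\eta\lambda$, where the norm is taken on the finite-dimensional space $\mathcal H$. This bound tends to zero with $\eta$ by Proposition~\ref{p.barrier}(2). Hence $b_n$ exists, and
\begin{equation}\label{e.bn}
b_n=\lim_{\eta\to0}\beta_j\big(\mathfrak e_Q+\mathfrak q_{W_\eta}\big).
\end{equation}
In particular $b_n=b_n(Q)$ depends on $G$ only through $Q$.
\end{proof}

\begin{proof}[Proof of (3)]
The first eigenvalue is simple, so \eqref{e.bn} reads
\[
b_1(Q)=\mathfrak e_Q(\varphi)+\lim_{\eta\to0}\mathfrak q_{W_\eta}(\varphi).
\]
A linear combination of admissible families is admissible for the corresponding combination of the matrices $Q$. Therefore $b_1$ is linear in $Q$. Rotations about the axis are isometries of $\Hei$ which preserve the measure and commute with dilations, so $b_1$ is also invariant under them. The rotation by $\pi/2$ takes $zT$ to $-zT$, because $T$ is symmetric with trace zero. Thus $b_1(zT)=0$. By Lemma~\ref{l.normal} we get $b_1=-\mathsf a\kappa(o)$ with the universal constant $\mathsf a:=-b_1(Q_0)/4$. Its expression \eqref{e.a} is derived in Appendix~\ref{s.constant}.
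\end{proof}

\appendix

\section{Proof of Lemma~\ref{l.normal}}\label{s.normal}

We write $O_k$ for smooth terms whose Taylor series at the origin have weighted order at least $k$, where $x,y,z$ have weights $1,1,2$. Let $\nu:=\frac12(x\,dy-y\,dx)$. By Darboux's theorem there are coordinates at $o$ with $\alpha=dz-\nu$. In any such coordinates the distribution is spanned by $X,Y$, the Reeb field is $\partial_z$, the Popp volume is the Lebesgue measure, and $\det G=1$.

Regard $G(x,y,0)$ as a Riemannian metric on the plane. Its area form is $dx\wedge dy$. Let $\mathsf K$ be its Gaussian curvature at the origin. In positively oriented normal coordinates the metric is $I-\frac{\mathsf K}3(x\,dy-y\,dx)^2+O_3$. Substitute $R+\mathsf KR^3/24$ for the geodesic radius, which is a smooth change of coordinates. The metric becomes
\[
\Big(1+\frac{\mathsf KR^2}4\Big)dR^2+\Big(1-\frac{\mathsf KR^2}4\Big)R^2d\theta^2+O_3=I+\frac{\mathsf K}4Q_0+O_3 ,
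\]
where $O_3$ refers to Cartesian components. Its area density is $j=1+O_3$. Replacing $x$ by $\int_0^xj(t,y)dt=x+O_4$ makes the density equal to $1$ and preserves the expansion.

Call the resulting coordinates $x',y'$, and define $\nu'$ from them as above. They are related to the original $x,y$ by a map which fixes the origin and preserves $dx\wedge dy$. Hence $\nu'-\nu=dS$ with $S(0)=0$. Linear maps of determinant one preserve $\nu$, so $S=O_3$. With $z':=z+S$ we have $\alpha=dz'-\nu'$. Since $z=z'+O_3$, after dropping the primes we obtain
\[
G=I+\frac{\mathsf K}4Q_0+zT+O_3
\]
with a constant symmetric matrix $T$. Its trace is zero because $\det G=1$.

It remains to check that $\mathsf K=\kappa(o)$. Let $(p,q)$ be the first row of $\frac{\mathsf K}4Q_0+zT$. The rows of $G^{-1/2}$ give the orthonormal frame
\[
E_1=(1-\tfrac p2)X-\tfrac q2Y,\qquad E_2=-\tfrac q2X+(1+\tfrac p2)Y,
\]
up to $O_3$ in the coefficients. Then $c_1=\frac12(Yp-Xq)+O_2$ and $c_2=\frac12(Xp+Yq)+O_2$. The last term of \eqref{e.kappa} vanishes at the origin because $T$ is symmetric. Therefore
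\[
\kappa(o)=\tfrac12(X^2-Y^2)p+\tfrac12(XY+YX)q .
\]
Both operators annihilate $z$, while $(X^2-Y^2)(x^2-y^2)=(XY+YX)(2xy)=4$. So $\kappa(o)=\mathsf K$. \qed

\section{A Hadamard formula for the Heisenberg ball}\label{s.constant}

Here we prove \eqref{e.a}. A Dirichlet eigenfunction of $X^2+Y^2$ is smooth up to the boundary near any point where the boundary is smooth and non-characteristic \cite{KN,De,Je}. This fact is used nowhere else in the paper. By \eqref{e.gradient} it applies to $\varphi$ at every point of $\Sigma^\circ$.

Let $\zeta_\eta$ be as in the proof of Proposition~\ref{p.exist}. Choose a smooth field $W=W_\eta$, not necessarily contact, with compact support disjoint from the axis and with $W\rho=\zeta_\eta f_Q$ on $\Sigma^\circ$. This family is admissible. Since $\varphi$ is smooth on $\overline B\cap\supp W$, the expression $\mathfrak q_W(\varphi)$ in \eqref{e.q} makes sense, and
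\[
\mathfrak q_W(\varphi)=\int_B\Big(2\langle\nabla\varphi,\nabla(W\varphi)\rangle-2\lambda_1^{\Hei}\varphi\,W\varphi\Big)-\int_B\dv\Big(\big(|\nabla\varphi|^2-\lambda_1^{\Hei}\varphi^2\big)W\Big).
\]
On $\Sigma^\circ$ we have $\varphi=0$, so $d\varphi$ is a multiple of $d\rho$ there. By the divergence theorem the second integral equals $\int_{\Sigma^\circ}|\nabla\varphi|^2\,W\rho\,d\sigma$, and by the eigenvalue equation the first is twice as large. This gives the Rellich identity
\[
\mathfrak q_{W_\eta}(\varphi)=\int_{\Sigma^\circ}\zeta_\eta f_Q|\nabla\varphi|^2\,d\sigma .
\]

For small $h$ the map $\Psi_h^+$ of Lemma~\ref{l.trap} is contact in a neighborhood of the axis. Away from the axis $\varphi$ is smooth up to $\Sigma$ and vanishes on $\Sigma$. Splitting $\varphi$ by a cutoff, we see that $\varphi\circ\Psi_h^+$ belongs to the form domain of $\Psi^+_{-h}(B)\subset\Omega_r(1)$, and that the expansions in the proof of Lemma~\ref{l.flow} hold for $v=\varphi$. Using this test function we obtain
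\[
b_1(Q)\le\mathfrak e_Q(\varphi)+\int_{\Sigma^\circ}\zeta_\eta f_Q|\nabla\varphi|^2\,d\sigma+C_1\mathfrak q_{U_\eta}(\varphi)+2\eta\lambda_1^{\Hei}.
\]
The same inequality holds for $-Q$, and $b_1(-Q)=-b_1(Q)$. By Proposition~\ref{p.barrier}(2) we conclude that
\begin{equation}\label{e.hadamard}
b_1(Q)=\mathfrak e_Q(\varphi)+\lim_{\eta\to0}\int_{\Sigma^\circ}\zeta_\eta f_Q|\nabla\varphi|^2\,d\sigma .
\end{equation}

Now take $Q=Q_0$, whose matrix in the frame $e_1,e_2$ is $\operatorname{diag}(R^2,-R^2)$. The ground state is rotation invariant by simplicity, so
\[
\mathfrak e_{Q_0}(\varphi)=-\int_BR^2\Big((\partial_R\varphi)^2-\frac{R^2}4(\partial_z\varphi)^2\Big).
\]
Along the unit speed minimizer with parameter $w$ we have $R=2\sin(wt/2)/w$, and the velocity is $\cos(wt/2)e_1+\sin(wt/2)e_2$. By \eqref{e.f},
\[
f_{Q_0}=\frac1{w^2}\int_0^1(1-\cos wt)\cos wt\,dt=-\frac{2w-4\sin w+\sin2w}{4w^3}\qquad\text{on }\Sigma^\circ .
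\]
This function is negative near the poles. Since $0\le\zeta_\eta\le1$ and $\zeta_\eta\to1$, Fatou's lemma and \eqref{e.hadamard} show that $f_{Q_0}|\nabla\varphi|^2$ is integrable with respect to $\sigma$. Dominated convergence in \eqref{e.hadamard} then gives \eqref{e.a} for $\mathsf a=-b_1(Q_0)/4$. \qed

\end{document}
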